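\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defn}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{examp}{Example}[section]
\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\codim}{codim}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\St}{\mathrm{St}}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}
\journal{-}

\begin{document}
\begin{frontmatter}
\title{Every affine type A string locus degenerates to a reduced union of products of matrix Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equivariant class of an orbit closure of a Dynkin type A quiver is a sum of products of Schubert polynomials, indexed by minimal lacing diagrams. We extend this formula, and the degeneration behind it, to affine type A quivers of any orientation in any characteristic. The varieties treated are the string loci, that is, the closures of the sets of representations with prescribed string summands. They include the orbit closures of all direct sums of strings, and they need not be normal or Cohen--Macaulay. We prove that each of them degenerates flatly to a reduced union of products of matrix Schubert varieties, with one component for each minimal lacing diagram on a cylinder. In Dynkin type A this gives the reducedness of the Knutson--Miller--Shimozono degeneration for every orientation. We also show that string loci are compatibly Frobenius split, and we compute their initial ideals and $K$-polynomials.
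\end{abstract}
\begin{keyword}
Quiver locus \sep affine type A \sep matrix Schubert variety \sep lacing diagram \sep Frobenius splitting
\MSC 14M15 \sep 16G20 \sep 13P10 \sep 13A35
\end{keyword}
\end{frontmatter}

\section{Introduction}

The equivariant classes of orbit closures of quiver representations are universal formulas for degeneracy loci of vector bundles. Buch and Fulton studied them for equioriented type A quivers in 1999 \cite{BF}. In 2006, Knutson, Miller and Shimozono degenerated these orbit closures to generically reduced unions of products of matrix Schubert varieties \cite{KMS}. They obtained the \emph{component formula}, a sum of products of Schubert polynomials over minimal lacing diagrams. Buch \cite{Buch} and Miller \cite{Miller} gave $K$-theoretic versions, and in 2007 Buch and Rim\'anyi proved the cohomological formula for every orientation \cite{BR}. In 2019, Kinser, Knutson and Rajchgot determined the degeneration completely for the bipartite orientation \cite[Theorem 4.27]{KKR}, and they deduced the $K$-theoretic formula for every orientation by a substitution. More recently, Lindberg and Rajchgot found combinatorial proofs \cite{LR}, and Elkin gave formulas for Chern--Schwartz--MacPherson classes \cite{Elkin}. All of these results concern Dynkin type A. For other quivers, Kinser suggested coefficient quivers of tree modules as a replacement for lacing diagrams \cite[Section 2]{Kinser}, but we know of no component formula in the literature for a quiver of infinite representation type. Here we establish the degeneration and the formula for the quivers whose underlying graph is a cycle, such as
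$$\begin{tikzcd}
0 \arrow[r,"a_0"] \arrow[rrr,bend right=22,"a_3"'] & 1 \arrow[r,"a_1"] & 2 & 3. \arrow[l,"a_2"']
\end{tikzcd}$$

Let $Q$ be such a quiver, and let $M=rep_Q(\mathbf d)$ be a representation space over an algebraically closed field $k$. Every representation is a direct sum of strings and of a representation whose maps are all invertible. The multiplicities of the strings form its \emph{type} $\tau$. The \emph{string locus} $\Omega_\tau$ is the closure of the set of representations of type $\tau$. The orbit closure of any direct sum of strings is a string locus. This covers all orbit closures in Dynkin type A, all nilpotent orbit closures of oriented cycles, and all sums of preprojective and preinjective representations of the other cycles. A \emph{lacing diagram} is a point $\bw\in M$ whose matrices are partial permutation matrices. It determines a product $X_\bw$ of matrix Schubert varieties, of codimension $|\bw|$. We write $\Omega(0)$ for the flat limit of a subvariety $\Omega$ under the one-parameter group of Section \ref{construction}.

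\begin{theo}[Theorem \ref{MAIN}]\label{intro1}
For every orientation of $Q$, every dimension vector and every finite union $\Omega$ of string loci, the scheme $\Omega(0)$ is reduced and is a union of varieties $X_\bw$.
\end{theo}

It follows that string loci have squarefree initial ideals, that their Hilbert functions do not depend on $k$, and that their intersections are reduced. The proof also shows that they are Frobenius split in positive characteristic, and hence Du Bois in characteristic zero.

To turn Theorem \ref{intro1} into a formula one has to know which diagrams occur. Let $W(\tau)$ be the set of lacing diagrams of type $\tau$ for which $|\bw|$ is least.

\begin{theo}[Theorems \ref{components} and \ref{formula}]\label{intro2}
The irreducible components of $\Omega_\tau(0)$ are the varieties $X_\bw$ with $\bw\in W(\tau)$. Consequently, the equivariant class of $\Omega_\tau$ is
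$$[\Omega_\tau]=\sum_{\bw\in W(\tau)}\mathfrak S_\bw,$$
where $\mathfrak S_\bw$ is a product of double Schubert polynomials, one for each arrow.
\end{theo}

The approach of \cite{KMS,KKR} is not available here. It rests on an isomorphism between a quiver locus and an open subset of a Schubert variety, or a slice of one (see \cite{KR}). Such varieties are normal and Cohen--Macaulay, whereas Zwara found a string locus of the Kronecker quiver that is neither unibranch nor Cohen--Macaulay \cite{Zwara}. His variety is our running example. We will see that it also violates the sign rule of the $K$-theoretic component formula.

We instead write $\Omega_\tau$ as the union of the translates of one coordinate subspace. In characteristic $p$ we construct a polynomial $F$ with $FI\subset I^{[p]}$ for the ideal $I$ of every string locus, and we compute its leading term. Two known ideas enter this step. The passage from such an $F$ to a squarefree initial ideal is due to Knutson \cite{KnFrob}, in the setting of Fedder's criterion \cite{Fedder}. The use of the invariant line in the tensor square of the Steinberg module comes from the theory of canonical splittings \cite{Mathieu}, \cite[Chap.~4]{BK}, and especially from the work of He and Thomsen on $G$-Schubert varieties \cite{HT}. For one loop the string loci are the rank varieties of \cite{ES}, and the nilpotent ones were split by Mehta and van der Kallen \cite{MvdK}. In our loci the eigenvalues of the invertible summand are always free. We make no claim about orbit closures in which they are fixed.

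The sections are arranged in the following way.

In Section 2, we define string loci and describe them by flags and a linear space.

In Section 3, we collect the known facts on matrix Schubert varieties that we need.

In Section 4, we construct the degeneration and prove Theorem \ref{MAIN}. The key step is Proposition \ref{key}. The section ends with geometric corollaries.

In Section 5, we identify the components of the degeneration with minimal lacing diagrams.

In Section 6, we derive the component formula, a pipe dream description of the initial ideal, and a formula for the $K$-polynomial.

\section{Affine type A string loci}

Fix $n\geq1$. The vertices of $Q$ are the elements of $\mathbb Z/n$, and one arrow $a_x$ joins $x$ and $x+1$. It is either a \emph{right arrow} $x\to x+1$ or a \emph{left arrow} $x+1\to x$. (For $n=1$ we choose one of the two labels.) Let $\mathbf d=(d_x)$ be a nonzero dimension vector, and let $V_x=k^{d_x}$, with basis $e_1,\dots,e_{d_x}$. We allow $d_x=0$, so that Dynkin type A is included. A point of $M=rep_Q(\mathbf d)$ is written $f=(f_x)$, where $f_x$ is the map on $a_x$.

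Let $G=\prod_x\mathrm{GL}(V_x)$. Let $B,B^-,T\subset G$ be the upper triangular, lower triangular and diagonal subgroups, and let $U,U^-$ be the unipotent radicals of $B,B^-$. The doubled group $H=G\times G$ acts on $M$ by
\begin{equation}\label{action}
((g,h)f)_x=\begin{cases}h_{x+1}f_xg_x^{-1},&\text{if $a_x$ is a right arrow},\\ g_xf_xh_{x+1}^{-1},&\text{if $a_x$ is a left arrow}.\end{cases}
\end{equation}
Thus each of the $2n$ factors of $H$ acts at exactly one end of one arrow. The usual action of $G$ is that of the diagonal subgroup of $H$.

For integers $i\leq j$, the \emph{string} $S_{[i,j]}$ has a basis $b_i,\dots,b_j$, with $b_y$ placed at the vertex $y\bmod n$. For $i\leq y<j$, the arrow $a_y$ sends $b_y$ to $b_{y+1}$ if it is a right arrow, and $b_{y+1}$ to $b_y$ if it is a left arrow. All other matrix entries are zero. We identify $[i,j]$ with $[i+n,j+n]$. By the classification of representations of $Q$ \cite{DF,Nazarova}, every $f\in M$ has a decomposition
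$$f\cong f'\oplus\bigoplus_{[i,j]}m_{ij}S_{[i,j]},$$
where all maps of $f'$ are invertible, and the multiplicities $m_{ij}$ are unique.

\begin{defn}
The \textbf{type} of $f$ is $\tau=(m_{ij})$. If $\tau$ is the type of some point of $M$, we denote the set of all such points by $\mathcal O_\tau$. Its closure $\Omega_\tau$, with the reduced structure, is a \textbf{string locus}.
\end{defn}

There are finitely many types, and they do not depend on $k$. If $f'=0$, then $\mathcal O_\tau$ is the $G$-orbit of $f$.

\subsection{Flags attached to a representation}

We use the filtrations of Gelfand and Ponomarev \cite{GP}. Given $f\in M$ and a subspace $A\subset V_x$, define $\theta_x(A)\subset V_{x+1}$ to be $f_x(A)$ if $a_x$ is a right arrow, and $f_x^{-1}(A)$ if it is a left arrow. Put
$$A_x^0=0,\qquad C_x^0=V_x,\qquad A_{x+1}^{r+1}=\theta_x(A_x^r),\qquad C_{x+1}^{r+1}=\theta_x(C_x^r).$$
Since $\theta_x$ preserves inclusions, we obtain at each vertex a flag
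$$A_x^0\subset A_x^1\subset A_x^2\subset\cdots\subset C_x^2\subset C_x^1\subset C_x^0.$$

\begin{lem}\label{flags}
Two points of $M$ have the same type if and only if all their spaces $A_x^r$ and $C_x^r$ have the same dimensions. Moreover, $\mathcal O_\tau$ is open in $\Omega_\tau$.
\end{lem}
\begin{proof}
The construction commutes with direct sums. If all maps are invertible, then $A_x^r=0$ and $C_x^r=V_x$. For $S_{[i,j]}$, induction on $r$ gives the following.
\begin{itemize}
\item If $a_{i-1}$ is a left arrow, then $C_x^r$ is the whole space, and $A_x^r$ is spanned by the $b_y$ at $x$ with $y-i<r$.
\item If $a_{i-1}$ is a right arrow, then $A_x^r=0$, and $C_x^r$ is spanned by the $b_y$ at $x$ with $y-i\geq r$.
\end{itemize}
So the type determines the dimensions. Conversely,
$$\dim A_{i+r}^{r+1}/A_{i+r}^r+\dim C_{i+r}^r/C_{i+r}^{r+1}=\sum_{j\geq i+r}m_{ij},$$
and these numbers determine the type.

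On a locally closed set where the dimensions are constant up to step $r$, the spaces $A_x^r$ and $C_x^r$ form vector bundles. Fixing the dimensions at step $r+1$ then amounts to fixing ranks of maps of bundles. The flags are stationary for $r\geq\sum d_x$, so $\mathcal O_\tau$ is locally closed.
\end{proof}

Fix a type $\tau$. Let $\bar A_x^r$ and $\bar C_x^r$ be the subspaces of the dimensions prescribed by $\tau$ that are spanned by initial segments of the basis of $V_x$. Let $P=P_\tau\supset B$ be their stabilizer in $G$. Let $L=L_\tau$ be the set of $f\in M$ such that, for all $x$ and $r$,
$$\begin{array}{lll}
f_x(\bar A_x^r)\subset\bar A_{x+1}^{r+1},&f_x(\bar C_x^r)\subset\bar C_{x+1}^{r+1},&\text{if $a_x$ is a right arrow},\\[2pt]
f_x(\bar A_{x+1}^{r+1})\subset\bar A_x^r,&f_x(\bar C_{x+1}^{r+1})\subset\bar C_x^r,&\text{if $a_x$ is a left arrow}.
\end{array}$$
This is a coordinate subspace of $M$, defined by a set of coordinates that does not depend on $k$. It is stable under $P\times P$. The next statement is analogous to Reineke's description of Dynkin orbit closures \cite{Reineke}.

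\begin{prop}\label{collapse}
We have $\Omega_\tau=G\cdot L$. This variety is irreducible of dimension $\dim G/P+\dim L$.
\end{prop}
\begin{proof}
Let $L^\circ$ be the set of $f$ with $\theta_x(\bar A_x^r)=\bar A_{x+1}^{r+1}$ and $\theta_x(\bar C_x^r)=\bar C_{x+1}^{r+1}$ for all $x,r$. It is open in $L$. Indeed, inside $L$ these conditions say that finitely many restrictions of the right arrows are surjective, and that finitely many maps induced on quotients by the left arrows are injective.

By induction on $r$, the set $L^\circ$ consists of the $f$ whose flags are $\bar A_x^r,\bar C_x^r$. By Lemma \ref{flags}, the map $G\times^PL^\circ\to\mathcal O_\tau$ is therefore bijective. Finally, $G\times^PL$ is a vector bundle over $G/P$ and is closed in $G/P\times M$. So its image $G\cdot L$ is closed and irreducible, and $\mathcal O_\tau$ is dense in it.
\end{proof}

In particular, $\Omega_\tau$ is stable under scaling each $f_x$ separately, and its ideal is homogeneous.

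\begin{examp}\label{ex1}
Let $n=2$, let $a_0$ be a right arrow and let $a_1$ be a left arrow. This is the Kronecker quiver, with $f_0,f_1:V_0\to V_1$. Take $\mathbf d=(3,3)$, and let $\tau$ be the type of $S_{[0,2]}\oplus S_{[1,3]}$. The summands have dimension vectors $(2,1)$ and $(1,2)$, and $\Omega_\tau$ is the orbit closure studied in \cite{Zwara}. Here $P=B$. With matrices acting on column vectors, $L$ consists of the pairs
$$f_0=\begin{bmatrix}*&*&*\\0&0&*\\0&0&0\end{bmatrix},\qquad f_1=\begin{bmatrix}0&*&*\\0&0&*\\0&0&*\end{bmatrix}.$$
Thus $\dim\Omega_\tau=6+8=14$ and $\codim\Omega_\tau=4$.
\end{examp}

\section{Matrix Schubert varieties}\label{MS}

We arrange the coordinates of $f_x$ in a matrix $Z_x$, with rows indexed by the basis of the source and columns by the basis of the target. Both bases are listed in increasing order if $a_x$ is a right arrow, and in decreasing order if it is a left arrow. With this convention, $B\times B^-\subset H$ acts on each $Z_x$ by scaling rows and columns and by adding multiples of earlier rows and columns to later ones.

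A \textbf{lacing diagram} is a point $\bw=(w_x)\in M$ at which every $Z_x$ is a partial permutation matrix $w_x$. Let $\tilde w_x\in S_\infty$ be the unique permutation of least length whose matrix has $w_x$ as its northwest corner. Put
$$|\bw|=\sum_x\ell(\tilde w_x),\qquad X_\bw=\overline{(B\times B^-)\bw}.$$
A \textbf{pipe dream} is a set $D$ of entries of the matrices $Z_x$. We draw a crossing tile at each entry of $D$. At every other entry we draw an elbow tile, joining west to north and south to east. Let $\mathcal{RP}(\bw)$ be the set of those $D$ whose part in $Z_x$ is a reduced pipe dream of $\tilde w_x$ for each $x$. (All reduced pipe dreams of $\tilde w_x$ fit in this rectangle.) A monomial order on $k[M]$ is \textbf{antidiagonal} if the leading term of every minor of every $Z_x$ is its antidiagonal term.

The following facts are due to Fulton \cite{Fulton} and to Knutson and Miller \cite{KM}; see also \cite[Chap.~15, 16]{MSbook}. They hold over every field. They are stated there for one matrix, and they pass to products because the matrices involve disjoint sets of variables.
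\begin{itemize}
\item[(MS1)] The lacing diagrams form a set of representatives of the $B\times B^-$-orbits in $M$. The variety $X_\bw$ has codimension $|\bw|$. It consists of the points at which each northwest submatrix of each $Z_x$ has rank at most its rank at $\bw$.
\item[(MS2)] For every antidiagonal order, the initial ideal of $I(X_\bw)$ is
$$J_\bw=\bigcap_{D\in\mathcal{RP}(\bw)}\langle z\mid z\in D\rangle .$$
\item[(MS3)] Give each entry of $Z_x$ the degree ``row label minus column label''. Then the multidegree of $X_\bw$ is the product $\mathfrak S_\bw$ of the double Schubert polynomials of the $\tilde w_x$, evaluated at these labels. Its $K$-polynomial is the corresponding product $\mathfrak G_\bw$ of double Grothendieck polynomials.
\end{itemize}

Two further facts are needed only in Section \ref{Kpoly}. For a pipe dream $D$, let $\delta(D)$ be the lacing diagram formed by the northwest corners of the Demazure products of the parts of $D$. A word contains a reduced word of a permutation $u$ if and only if its Demazure product is at least $u$ in the Bruhat order. When the inequality is strict, the subword complex is a ball \cite[Section 3]{KMsub}. The rank conditions of $\tilde w_x$ follow from those of $w_x$, so these results give:
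\begin{itemize}
\item[(MS4)] $D$ contains an element of $\mathcal{RP}(\bw)$ if and only if $\delta(D)\in X_\bw$.
\item[(MS5)] If $D\in\mathcal{RP}(\bw)$, then the sum of $(-1)^{|D\setminus D'|}$ over the $D'\subset D$ with $\delta(D')\in X_{\bw'}$ is $1$ for $\bw'=\bw$, and is $0$ otherwise.
\end{itemize}

\section{Quiver degeneration}
\subsection{Construction of the degeneration}\label{construction}

Let $\nu(t)\in T$ be $\mathrm{diag}(t,t^2,\dots,t^{d_x})$ at each vertex $x$, and let $\lambda(t)=(\nu(t),1)\in H$. We let $H$ act on functions by $(\eta\varphi)(f)=\varphi(\eta^{-1}f)$. Then $\lambda(t)$ multiplies each variable by a power of $t$, whose exponent we call the \emph{weight} of the variable. A coordinate of $f_x$ has weight $i$ if $a_x$ is a right arrow and its source index is $i$. It has weight $-i$ if $a_x$ is a left arrow and its target index is $i$. Let $\initial_\lambda\varphi$ be the sum of the terms of lowest weight in $\varphi$.

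\begin{defn}
Let $\Omega\subset M$ be a finite union of string loci, with ideal $I$. Its \textbf{quiver degeneration} is the scheme $\Omega(0)$ defined by $\initial_\lambda I=\langle\initial_\lambda\varphi\mid\varphi\in I\rangle$.
\end{defn}

Equivalently, $\Omega(0)$ is the fiber over $t=0$ of the closure of
\begin{equation}\label{family}
\{(\lambda(t)f,t)\mid f\in\Omega,\ t\neq0\}\subset M\times\mathbb A^1 .
\end{equation}
Up to conventions, this is the construction of \cite[Section 4.2]{KMS}. We call a monomial order \textbf{adapted} if it first compares degrees, then declares a monomial of lower weight to be larger, and then breaks ties by an antidiagonal order. Minors are homogeneous for the weight, so an adapted order is antidiagonal. For such an order, $\initial I=\initial(\initial_\lambda I)$.

\begin{examp}\label{ex2}
In Example \ref{ex1}, the four coefficients of $\det(f_0+sf_1)$, as a polynomial in $s$, vanish on $\Omega_\tau$. Write $[r]_x$ for the northwest $r\times r$ minor of $Z_x$. The initial forms of these coefficients are
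$$[3]_0,\qquad[2]_0[1]_1,\qquad[1]_0[2]_1,\qquad[3]_1 .$$
\end{examp}

We first find the support of $\Omega_\tau(0)$. Since $L$ is $P\times P$-stable, there is an $H$-equivariant vector bundle
$$\mathcal E=\{(gP,hP,f)\mid f\in(g,h)L\}$$
over $G/P\times G/P$. The projection $\pi:\mathcal E\to M$ is proper. For an element $v$ of the Weyl group of $G$, viewed as a tuple of permutation matrices, let
$$\mathcal C_v=BvP/P\times B^-vP/P .$$
This cell has dimension $\dim G/P$. Let $Y_v$ be the closure of $\pi(\mathcal E|_{\mathcal C_v})=(B\times B^-)(v,v)L$.

\begin{prop}\label{support}
The support of $\Omega_\tau(0)$ is $\bigcup_vY_v$, and it has pure dimension $\dim\Omega_\tau$. Each $Y_v$ equals $X_\bw$ for a lacing diagram $\bw$ that does not depend on $k$.
\end{prop}
\begin{proof}
Let $\mathcal D\subset G/P\times G/P\times\mathbb A^1$ be the closure of $\{(\nu(t)y,y,t)\mid y\in G/P,\ t\neq0\}$, and let $\mathcal D_t$ be its fibers. The pullback of $\mathcal E$ to $\mathcal D$ is irreducible and proper over $M\times\mathbb A^1$. By Proposition \ref{collapse}, its part over $t\neq0$ maps onto (\ref{family}). So its image is the closure of (\ref{family}), and the support of $\Omega_\tau(0)$ is $\pi(\mathcal E|_{\mathcal D_0})$. The support is cut out by $t$ in an irreducible variety of dimension $\dim\Omega_\tau+1$, which gives the dimension statement.

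It is known that $\mathcal D_0=\bigcup_v\overline{\mathcal C_v}$ (cf.\ \cite[Section 3]{Brion}), and we recall the reason. For $u\in U$, the element $(u,\nu(t)^{-1}u\nu(t))$ preserves $\mathcal D_t$ and tends to $(u,1)$. For $u\in U^-$, the element $(\nu(t)u\nu(t)^{-1},u)$ preserves $\mathcal D_t$ and tends to $(1,u)$. Hence $\mathcal D_0$ is $U\times U^-$-stable, and each of its components is the product of a Schubert variety and an opposite Schubert variety. The classes of such products form a basis of the Chow group. The cycle $[\mathcal D_0]$ is equivalent to the diagonal, whose class is $\sum_{vP}[\overline{\mathcal C_v}]$ by the duality of Schubert classes. This proves the claim on $\mathcal D_0$, and hence the claim on the support.

Finally, $Y_v$ is irreducible, closed and $B\times B^-$-stable, so it is some $X_\bw$. The northwest ranks of $\bw$ are the generic northwest ranks on the coordinate subspace $(v,v)L$. Each of these is the largest number of free entries in distinct rows and columns of a submatrix, so it does not depend on $k$.
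\end{proof}

\subsection{The quiver degeneration is reduced}

Up to Theorem \ref{MAIN}, we assume that $k$ has characteristic $p>0$.

It is convenient to make all matrices square. Let $N=\max d_x$, let $\hat M$ be the space of $n$-tuples of $N\times N$ matrices, and let $R=k[\hat M]$. Write each $f_x$ as a matrix acting on column vectors, with both bases in increasing order. We embed $M$ in $\hat M$ by placing this matrix in the northeast corner of the $x$-th square and filling the rest with zeros.

The group $\hat H=(\mathrm{GL}_N\times\mathrm{GL}_N)^n$ acts on $\hat M$, where a pair $(g',g'')$ sends a matrix $Y$ to $g'Y(g'')^{-1}$. We embed $H$ in $\hat H$ as follows. The factor acting at the target of an arrow becomes the upper left block of $g'$, and the factor acting at its source becomes the lower right block of $g''$. This extends the action (\ref{action}), and so it extends the weights to $R$. Let $\hat B,\hat B^-\subset\hat H$ be the upper and lower triangular subgroups. Then $\hat B\cap H=B\times B$.

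Let $\Delta\in R$ be the product, over all $n$ squares, of the southwest corner minors of sizes $1,\dots,N$. Let $\nabla$ be the product of the northeast corner minors of sizes $1,\dots,N-1$. Then $\Delta$ is a $\hat B$-eigenvector and $\nabla$ is a $\hat B^-$-eigenvector. Each variable of $R$ lies on the main diagonal of exactly one of these minors. Let $E\subset R$ be the linear span of $\hat H\cdot\nabla^{p-1}$.

For an ideal $J\subset R$, let $J^{[p]}$ be the ideal generated by the $p$-th powers of its elements. It is stable under every derivation of $R$. Every $\varphi\in R$ has a unique expression
\begin{equation}\label{expand}
\varphi=\sum_m\varphi_m^p\,m,\qquad\varphi_m\in R,
\end{equation}
where $m$ runs over the monomials with all exponents less than $p$. We have $\varphi\in J^{[p]}$ if and only if every $\varphi_m$ lies in $J$. Hence $J\mapsto J^{[p]}$ commutes with arbitrary intersections. The nonzero summands of (\ref{expand}) have distinct leading monomials, so $\initial(J^{[p]})=(\initial J)^{[p]}$ for every monomial order.

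\begin{lem}\label{staircase}
Let $\fa\subset R$ be the ideal of $L_\tau$. Then $\Delta^{p-1}E\,\fa\subset\fa^{[p]}$.
\end{lem}
\begin{proof}
The ideal $\fa$ is generated by a set $\Lambda$ of variables which, in each square, is closed under moving south or west. In particular, $\fa$ is $\hat B$-stable. For a variable $z$, let $\omega(z)$ be the number of elements of $\Lambda$ in the same square that are weakly northeast of $z$. Then $\omega(z)>0$ if and only if $z\in\Lambda$. Extend $\omega$ additively to monomials, and let $\omega_0$ be the sum of $\omega(z)$ over all variables.

We claim that in any minor the diagonal term has the least value of $\omega$. Fix a position $(i,j)\in\Lambda$ in the square of the minor. Suppose that the minor has size $l$, has $r$ rows of index $\geq i$, and has $c$ columns of index $\leq j$. Every term of the minor has at least $\max(0,r+c-l)$ factors weakly southwest of $(i,j)$, and the diagonal term has exactly this many. Summing over $(i,j)$ proves the claim.

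Consequently, every monomial of $(\Delta\nabla)^{p-1}$ has $\omega\geq(p-1)\omega_0$. After multiplication by $z\in\Lambda$ the inequality is strict. A monomial outside $\fa^{[p]}$ has $\omega\leq(p-1)\omega_0$. Therefore $\Delta^{p-1}\nabla^{p-1}\fa\subset\fa^{[p]}$.

Applying $b\in\hat B$, we get $\Delta^{p-1}(b\nabla^{p-1})\fa\subset\fa^{[p]}$. The elements $b\nabla^{p-1}$ span $E$, because $\hat B\hat B^-$ is dense in $\hat H$.
\end{proof}

Let $w_\circ$ be the longest element of the Weyl group of $G$, and put $\eta=(1,w_\circ)\in H$. The Lie algebra $\mathfrak g$ of the diagonal subgroup $G\subset H$ acts on $R$ by derivations.

\begin{lem}\label{steinberg}
There is a homogeneous polynomial $\Phi\in R$ with the following properties:
\begin{itemize}
\item[(1)] the line $k\Phi$ is $G$-stable;
\item[(2)] $\initial_\lambda\Phi$ is a nonzero multiple of $\eta\Delta^{p-1}$;
\item[(3)] $\Phi$ lies in the $\mathfrak g$-submodule of $R$ generated by $\Delta^{p-1}$.
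\end{itemize}
\end{lem}
\begin{proof}
Let $G'=\prod_x\mathrm{SL}(V_x)$, with Lie algebra $\mathfrak g'=\mathfrak n^-\oplus\mathfrak t\oplus\mathfrak n$, and let $\rho$ be half the sum of its positive roots. The Steinberg module $\St$ is the Weyl module of highest weight $(p-1)\rho$. It is self-dual and is irreducible as a $\mathfrak g'$-module. A highest weight vector $v_+$ generates it freely over the restricted enveloping algebra $u(\mathfrak n^-)$ \cite[II.3.18]{Jantzen}.

On the two factors $\mathrm{GL}_N$ of each square, $\Delta$ has the weights $(-1,-2,\dots,-N)$ and $(N,\dots,2,1)$. Each restricts to half the sum of the positive roots on the special linear group of any diagonal block. So $\Delta^{p-1}$ is a highest weight vector of weight $((p-1)\rho,(p-1)\rho)$ for $G'\times G'$. By the universal property of Weyl modules \cite[II.2.13]{Jantzen}, the span of $H\cdot\Delta^{p-1}$ is a nonzero quotient of the irreducible $G'\times G'$-module $\St\otimes\St$. We identify the two, so that $\Delta^{p-1}=v_+\otimes v_+$.

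Let $\Phi$ correspond to the identity under $\St\otimes\St\cong\mathrm{End}(\St)$. It is fixed by the diagonal $G'$, and the center of $H$ acts by scalars. This proves (1).

Subtracting a simple root from the torus weight of the first factor raises the $\lambda$-weight by one. Hence $\initial_\lambda\Phi$ is the component of $\Phi$ in $v_+\otimes\St$, which is a nonzero multiple of $v_+\otimes w_\circ v_+$. This proves (2).

For (3), let $\mathsf e_\alpha\in\mathfrak n$ and $\mathsf f_\alpha\in\mathfrak n^-$ be the root vectors, and put
$$\iota=\prod_{\alpha>0}\mathsf f_\alpha^{p-1}\in u(\mathfrak n^-),\qquad y=\iota\,(v_+\otimes v_+).$$
The element $\iota$ spans the lowest weight space of $u(\mathfrak n^-)$. So it does not depend on the order of the factors, up to a nonzero scalar, and $\mathfrak n^-\iota=0$. The vector $y$ has torus weight zero and is killed by $\mathfrak n^-$. It is nonzero, because its component in $\St\otimes v_+$ is $\iota v_+\otimes v_+$.

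Let $\alpha$ be a simple root. Write $\iota=\iota'\mathsf f_\alpha^{p-1}$ with $\iota'\in u(\mathfrak m)$, where $\mathfrak m$ is spanned by the $\mathsf f_\beta$ with $\beta\neq\alpha$. Give $\mathsf f_\beta$ as degree the sum of the coefficients in $\beta$ of the simple roots other than $\alpha$. This degree is positive on $\mathfrak m$, so $\iota'$ spans the top degree of $u(\mathfrak m)$. The commutator $[\mathsf e_\alpha,\iota']$ lies in the top degree of $u(\mathfrak m)$ and has a different torus weight, so it vanishes. Since $\alpha^\vee$ takes the value $2(p-1)$ on the weight of $v_+\otimes v_+$, the usual $\mathfrak{sl}_2$ identity gives
$$\mathsf e_\alpha y=(p-1)\bigl(2(p-1)-(p-2)\bigr)\,\iota'\,\mathsf f_\alpha^{p-2}(v_+\otimes v_+)=0 .$$
In type A the simple root vectors generate $\mathfrak n$, so $y$ is killed by $\mathfrak g'$. By Schur's lemma, $y$ is a nonzero multiple of $\Phi$.
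\end{proof}

We now put
$$F=\Phi\cdot\eta\nabla^{p-1}.$$
This polynomial does not depend on $\tau$.

\begin{prop}\label{key}
Let $\hat I\subset R$ be the ideal of a finite union of string loci. Then $F\hat I\subset\hat I^{[p]}$.
\end{prop}
\begin{proof}
Frobenius powers commute with intersections, so it is enough to treat one locus $\Omega_\tau$. By Proposition \ref{collapse}, $\hat I=\bigcap_{g\in G}g\fa$. The ideal $E\hat I$ is $G$-stable, and hence $\mathfrak g$-stable. Consider
$$\Theta=\{\varphi\in R\mid\varphi E\hat I\subset\fa^{[p]}\}.$$
For $\xi\in\mathfrak g$, $\varphi\in\Theta$ and $\psi\in E\hat I$, we have
$$(\xi\varphi)\psi=\xi(\varphi\psi)-\varphi\,(\xi\psi)\in\fa^{[p]},$$
because $\fa^{[p]}$ is stable under derivations. Thus $\Theta$ is a $\mathfrak g$-submodule of $R$. It contains $\Delta^{p-1}$ by Lemma \ref{staircase}, so it contains $\Phi$ by Lemma \ref{steinberg}(3). By Lemma \ref{steinberg}(1), the ideal $\Phi E\hat I$ is $G$-stable. Therefore
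$$\Phi E\hat I\subset\bigcap_{g\in G}(g\fa)^{[p]}=\hat I^{[p]}.$$
It remains to note that $\eta\nabla^{p-1}\in E$.
\end{proof}

\begin{lem}\label{squarefree}
There is an adapted order for which the ideal $I\subset k[M]$ of every finite union of string loci has a squarefree initial ideal.
\end{lem}
\begin{proof}
The element $\eta$ permutes the variables of $R$. Take a monomial order on $R$ that selects the diagonal term of every minor, and transport it by $\eta$. We order the monomials of $R$ first by degree, then by lower weight, and then by this transported order. In each block $f_x$, the element $\eta$ reverses exactly one of the two bases. So the restriction of our order to $k[M]$ is adapted.

By Lemma \ref{steinberg}(2), $\initial_\lambda F$ is a nonzero multiple of $\eta(\Delta\nabla)^{p-1}$. Hence the leading monomial of $F$ is $\prod_zz^{p-1}$, the product being over all variables of $R$. Let $\prod_zz^{c_z}$ be a minimal generator of $\initial\hat I$. By Proposition \ref{key},
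$$\prod_zz^{c_z+p-1}\in(\initial\hat I)^{[p]},\qquad\text{so}\qquad\prod_zz^{\lceil c_z/p\rceil}\in\initial\hat I .$$
Minimality forces $c_z\leq1$ for all $z$. Finally, $\hat I$ is generated by $I$ and the variables vanishing on $M$. So $\initial\hat I$ is generated by $\initial I$ and those variables, and $\initial I$ is squarefree.
\end{proof}

We return to a field $k$ of arbitrary characteristic.

\begin{theo}\label{MAIN}
Let $\Omega$ be a finite union of string loci, with ideal $I$. Then $\Omega(0)$ is reduced and is a union of varieties $X_\bw$. For every adapted order,
$$\initial I=\bigcap_{X_\bw\subset\Omega(0)}J_\bw .$$
\end{theo}
\begin{proof}
By Proposition \ref{support}, the support of $\Omega(0)$ is a union of varieties $X_\bw$, and the set of those contained in it does not depend on $k$. Let $I'=\bigcap I(X_\bw)$ and $J=\bigcap J_\bw$, where both intersections are over this set. Then $I'$ is the radical of $\initial_\lambda I$. For an adapted order, (MS2) gives
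\begin{equation}\label{chain}
\initial I=\initial(\initial_\lambda I)\subset\initial I'\subset J .
\end{equation}
These monomial ideals have the same radical. Indeed, a power of $I'$ lies in $\initial_\lambda I$, and the product of the $J_\bw$ lies in $\initial I'$. In positive characteristic, Lemma \ref{squarefree} thus gives $\initial I=J$ for one adapted order. Hence $I$ and $J$ have the same Hilbert function.

The same then holds in characteristic zero. By Proposition \ref{collapse}, the dimension of $(k[M]/I)_r$ is the rank of the pullback map
$$k[M]_r\longrightarrow\bigoplus_\tau k[G\times L_\tau],$$
where $\tau$ runs over the types that make up $\Omega$. This map is defined over $\mathbb Z$. So its rank in characteristic zero equals its rank in every sufficiently large characteristic. The Hilbert function of $J$ does not depend on $k$.

Thus, for every $k$ and every adapted order, the two ends of (\ref{chain}) have the same Hilbert function, and the inclusions are equalities. It follows that $\initial_\lambda I=I'$.
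\end{proof}

\subsection{Some corollaries}

\begin{coro}\label{intersection}
Let $I_1,I_2$ be the ideals of two finite unions of string loci. Then $\initial(I_1+I_2)=\initial I_1+\initial I_2$ for every adapted order, and $I_1+I_2$ is radical.
\end{coro}
\begin{proof}
Apply Theorem \ref{MAIN} to the two varieties and to their union. This gives $\initial(I_1\cap I_2)=\initial I_1\cap\initial I_2$. So $I_1+I_2$ and $\initial I_1+\initial I_2$ have the same Hilbert function, which proves the equality. An ideal with a squarefree initial ideal is radical.
\end{proof}

\begin{coro}
In positive characteristic, $M$ has a Frobenius splitting compatible with all string loci, and these loci are weakly normal. In characteristic zero, string loci have Du Bois singularities.
\end{coro}
\begin{proof}
In characteristic $p$, let $\mathrm{Tr}(\varphi)$ be the coefficient $\varphi_m$ in (\ref{expand}) for $m=\prod_zz^{p-1}$. Since $F$ is homogeneous with leading monomial $m$, the element $\mathrm{Tr}(F)$ is a nonzero constant. So $\varphi\mapsto\mathrm{Tr}(F\varphi)/\mathrm{Tr}(F)$ is a Frobenius splitting of $\hat M$. By Proposition \ref{key}, it preserves the ideal of every union of string loci, including the ideal of $M$. Split varieties are weakly normal \cite[Proposition 1.2.5]{BK}.

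The Hilbert function of $\Omega_\tau$ does not depend on $k$. Hence the reduction modulo $p$ of the locus in characteristic zero is the locus in characteristic $p$. A variety whose reductions are $F$-injective for infinitely many $p$ is Du Bois \cite{Schwede}, and split varieties are $F$-injective.
\end{proof}

Conca and Varbaro proved that passing from a homogeneous ideal to a squarefree initial ideal preserves depth and Castelnuovo--Mumford regularity \cite{CV}. Dynkin type A orbit closures are Cohen--Macaulay \cite{BZ}. Applying the first result to $I$ and to $\initial_\lambda I$, we obtain the following.

\begin{coro}\label{depth}
The coordinate rings of $\Omega_\tau$ and $\Omega_\tau(0)$ have the same depth and regularity as the Stanley--Reisner ring $k[M]/\initial I(\Omega_\tau)$. In Dynkin type A, the quiver degeneration of an orbit closure is reduced and Cohen--Macaulay for every orientation.
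\end{coro}

\section{Irreducible components and minimal lacing diagrams}

A lacing diagram $\bw$ can be drawn on a cylinder. Place a column of $d_x$ dots at each vertex $x$, and join two dots when the corresponding entry of $\bw$ is $1$. The connected components of this graph are paths and closed loops. The paths are the string summands of $\bw$, and the loops make up the summand with invertible maps. So the type of $\bw$ can be read from the picture. It does not change when the nonzero entries are rescaled.

\begin{defn}
A lacing diagram of type $\tau$ is \textbf{minimal} if $|\bw|$ is least among the lacing diagrams of type $\tau$. The set of these diagrams is $W(\tau)$.
\end{defn}

\begin{lem}\label{l1}
If $\bw$ has type $\tau$, then $X_\bw\subset\Omega_\tau(0)$. In particular, $|\bw|\geq\codim\Omega_\tau$.
\end{lem}
\begin{proof}
The point $\lambda(t)^{-1}\bw$ has type $\tau$. So $(\bw,t)$ belongs to (\ref{family}) for all $t\neq0$, and $\bw\in\Omega_\tau(0)$. Now use Proposition \ref{support}.
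\end{proof}

\begin{lem}\label{l2}
If an irreducible component $X_\bw$ of $\Omega_\tau(0)$ lies in $\Omega_\sigma(0)$, then $\Omega_\tau\subset\Omega_\sigma$.
\end{lem}
\begin{proof}
By Theorem \ref{MAIN} and Corollary \ref{intersection}, the initial ideal of $I(\Omega_\tau)+I(\Omega_\sigma)$ lies in $J_\bw$. Hence $\dim(\Omega_\tau\cap\Omega_\sigma)\geq\dim X_\bw=\dim\Omega_\tau$. Since $\Omega_\tau$ is irreducible, it lies in $\Omega_\sigma$.
\end{proof}

\begin{lem}\label{l3}
If $X_\bw$ is an irreducible component of $\Omega_\tau(0)$, then $\bw\in\Omega_\tau$.
\end{lem}
\begin{proof}
By Proposition \ref{support}, $X_\bw=Y_v$ for some $v$. The map $\pi:\mathcal E|_{\mathcal C_v}\to X_\bw$ is dominant and $B\times B^-$-equivariant. By Proposition \ref{collapse}, both varieties have dimension $\dim G/P+\dim L$. Since $\bw$ lies in the open orbit of $X_\bw$, the fiber over $\bw$ is finite and nonempty.

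Choose a one-parameter subgroup $\gamma$ of $T\times T$ whose fixed points in $M$ are exactly the points supported on the nonzero entries of $\bw$. This is possible because independent tori act at the $2n$ ends of the arrows. For each arrow, we give a source vector and a target vector the same exponent exactly when $\bw$ joins them. Then $\gamma$ fixes $\bw$, so it fixes every point $(y,\bw)$ of the finite fiber.

Let $y_0=(vP,vP)$. A subgroup of $U\times U^-$ normalized by $T\times T$ acts simply transitively on $\mathcal C_v$. Write $y=uy_0$ with $u$ in this subgroup. As $\gamma$ fixes $y$ and $y_0$, it commutes with $u$. Hence $u^{-1}\bw$ is a $\gamma$-fixed point of $(v,v)L$, and its support is contained in that of $\bw$. Its matrices have the same ranks as those of $\bw$, so the two supports are equal. Since $(v,v)L$ is a coordinate subspace, it contains $\bw$. Finally, $(v,v)L\subset G\cdot L=\Omega_\tau$.
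\end{proof}

\begin{theo}\label{components}
Every $\bw\in W(\tau)$ satisfies $|\bw|=\codim\Omega_\tau$, and
$$\Omega_\tau(0)=\bigcup_{\bw\in W(\tau)}X_\bw$$
as schemes.
\end{theo}
\begin{proof}
Let $X_\bw$ be a component of $\Omega_\tau(0)$, and let $\sigma$ be the type of $\bw$. Lemmas \ref{l1} and \ref{l2} give $\Omega_\tau\subset\Omega_\sigma$. By Lemma \ref{flags}, $\mathcal O_\sigma\cap\Omega_\tau$ is then open in $\Omega_\tau$. It is nonempty by Lemma \ref{l3}, so it meets $\mathcal O_\tau$, and $\sigma=\tau$. Since $|\bw|=\codim\Omega_\tau$, Lemma \ref{l1} shows that $\bw$ is minimal.

It follows that every $\bw'\in W(\tau)$ has $|\bw'|=\codim\Omega_\tau$. By Lemma \ref{l1}, $X_{\bw'}$ is then a component. The equality of schemes follows from Theorem \ref{MAIN}.
\end{proof}

\begin{examp}\label{ex3}
We continue Example \ref{ex2}, writing $\bw$ as $(\tilde w_0,\tilde w_1)$. The minor $[r]_x$ vanishes on $X_\bw$ if and only if the simple reflection $s_r$ occurs in a reduced word of $\tilde w_x$. There are $13$ diagrams with $|\bw|=4$ on which the four initial forms vanish. Six of them have an isolated dot. The other seven consist of two paths with three dots each, and they form $W(\tau)$:
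$$(2413,1243),\quad(3142,1243),\quad(1243,2413),\quad(1243,3142),$$
$$(2143,2143),\quad(1342,1423),\quad(1423,1342).$$
\end{examp}

Lemma \ref{l2} and Theorem \ref{components} also describe the inclusions between string loci.

\begin{coro}
Fix any $\bw\in W(\tau)$. Then $\Omega_\tau\subset\Omega_\sigma$ if and only if $\bw\in X_{\bw'}$ for some $\bw'\in W(\sigma)$.
\end{coro}

\section{Further applications}
\subsection{The component formula}

The torus $T\times(k^\times)^n$ acts on $\Omega_\tau$, where the second factor scales the arrows. It defines a positive grading of $k[M]$. In $Z_x$, label the row of the source vector $e_i\in V_y$ by $u_{y,i}+\hbar_x$, and label the column of the target vector $e_j\in V_{y'}$ by $u_{y',j}$. The degree of an entry is its row label minus its column label. We evaluate the polynomials of (MS3) at these labels. The equivariant class $[\Omega_\tau]$ is the multidegree for this grading.

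\begin{theo}\label{formula}
For every type $\tau$, we have $[\Omega_\tau]=\sum_{\bw\in W(\tau)}\mathfrak S_\bw$.
\end{theo}
\begin{proof}
Multidegrees are unchanged on passing to an initial ideal. They are also additive over the components of top dimension, counted with their multiplicities \cite[Chap.~8]{MSbook}. Apply Theorem \ref{components} and (MS3).
\end{proof}

\subsection{Pipe dreams and the initial ideal}

A pipe dream $D$ determines a lacing diagram $\bw(D)$. In each rectangle, we put a $1$ in row $i$ and column $j$ when the pipe entering from the west in row $i$ leaves to the north in column $j$. Let $\mathcal{RP}(\tau)$ be the set of pipe dreams with the fewest crossings among those for which $\bw(D)$ has type $\tau$.

\begin{prop}
For every adapted order,
$$\initial I(\Omega_\tau)=\bigcap_{D\in\mathcal{RP}(\tau)}\langle z\mid z\in D\rangle .$$
In particular, the degree of $\Omega_\tau$ is $|\mathcal{RP}(\tau)|$.
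\end{prop}
\begin{proof}
Extend the part $D_x$ of $D$ by elbow tiles to the whole quadrant. Its pipes define a permutation $\pi_x$ with northwest corner $w_x$, where $\bw=\bw(D)$. Then $|D_x|\geq\ell(\pi_x)\geq\ell(\tilde w_x)$. Both inequalities are equalities exactly when $D_x$ is a reduced pipe dream of $\tilde w_x$. Hence $\mathcal{RP}(\tau)$ is the disjoint union of the sets $\mathcal{RP}(\bw)$ with $\bw\in W(\tau)$. Now apply Theorems \ref{MAIN} and \ref{components}.
\end{proof}

\begin{examp}
The permutations $2413$ and $3142$ have two reduced pipe dreams each. The permutations $1243$, $2143$, $1342$ and $1423$ have three each. So the variety of Example \ref{ex1} has degree $4\cdot6+3\cdot9=51$. As a check, the four cubics of Example \ref{ex2} define a complete intersection of degree $81$. Its other two components are the loci where $f_0$ and $f_1$, or their transposes, have a common kernel. Each is the variety of $3\times6$ matrices of rank at most $2$, which has degree $15$, and $81=51+15+15$.
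\end{examp}

\subsection{$K$-polynomials of string loci}\label{Kpoly}

Because the degeneration is reduced, the $K$-polynomial can be found by M\"obius inversion, as in \cite{KnMob,KKR}. Let $\mathcal L(\tau)$ be the set of lacing diagrams that lie in $X_{\bw'}$ for some $\bw'\in W(\tau)$. Define integers $\mu_\tau(\bw)$ recursively by
\begin{equation}\label{mobius}
\sum_{\bw'\in\mathcal L(\tau),\ \bw\in X_{\bw'}}\mu_\tau(\bw')=1\qquad\text{for all }\bw\in\mathcal L(\tau).
\end{equation}
For $\bw\notin\mathcal L(\tau)$, the sum on the left is empty.

\begin{prop}\label{Kformula}
The $K$-polynomial of $\Omega_\tau$ is $\sum_{\bw\in\mathcal L(\tau)}\mu_\tau(\bw)\,\mathfrak G_\bw$. If $\Omega_\tau$ is Cohen--Macaulay, then
$$(-1)^{|\bw|-\codim\Omega_\tau}\mu_\tau(\bw)\geq0\qquad\text{for all }\bw\in\mathcal L(\tau).$$
\end{prop}
\begin{proof}
Let $m$ be a monomial, and let $D$ be the set of variables not dividing it. By (MS2) and (MS4), $m\notin J_\bw$ if and only if $\delta(D)\in X_\bw$. By Theorems \ref{MAIN} and \ref{components}, $m\notin\initial I(\Omega_\tau)$ if and only if $\delta(D)\in\mathcal L(\tau)$. So (\ref{mobius}) shows, monomial by monomial, that the Hilbert series of $\Omega_\tau$ is the sum of the Hilbert series of the $X_\bw$ with coefficients $\mu_\tau(\bw)$. The first statement follows from (MS3).

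Let $\Sigma$ be the simplicial complex of $\initial I(\Omega_\tau)$. Take $\bw\in\mathcal L(\tau)$ and $D\in\mathcal{RP}(\bw)$. The complement of $D$ is a face of $\Sigma$. Its link consists of the sets $D\setminus D'$ with $D'\subset D$ and $\delta(D')\in\mathcal L(\tau)$, and it has dimension $|\bw|-\codim\Omega_\tau-1$. By (\ref{mobius}) and (MS5),
$$\sum_{D'\subset D,\ \delta(D')\in\mathcal L(\tau)}(-1)^{|D\setminus D'|}=\mu_\tau(\bw).$$
Thus $-\mu_\tau(\bw)$ is the reduced Euler characteristic of the link. If $\Omega_\tau$ is Cohen--Macaulay, then so is $\Sigma$, by Corollary \ref{depth}. By Reisner's criterion \cite[Theorem 5.53]{MSbook}, the link then has reduced homology over $k$ only in its top dimension. This gives the sign.
\end{proof}

In Dynkin type A, the $K$-theoretic component formula has the coefficient $(-1)^{|\bw|-\codim\Omega_\tau}$ on each diagram that occurs \cite{KKR}. In affine type A this rule fails.

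\begin{examp}
In Example \ref{ex3}, let $\bw=(1432,1432)$, so that $|\bw|=6$. Of the seven components, only those indexed by $(1342,1423)$ and $(1423,1342)$ contain $\bw$, and their intersection is $X_\bw$. A diagram of $\mathcal L(\tau)$ that is not minimal and lies in only one component has coefficient $0$. Hence (\ref{mobius}) gives $\mu_\tau(\bw)=1-2=-1$, although $|\bw|-\codim\Omega_\tau=2$. By Proposition \ref{Kformula}, $\Omega_\tau$ is not Cohen--Macaulay, in agreement with \cite{Zwara}.
\end{examp}

\end{document}
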